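\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\Pow}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathrm L}
\newcommand{\T}{\mathrm T}
\newcommand{\sm}[1]{[#1]^{\leq\kappa}}
\newcommand{\dlim}{\operatorname{lim}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\numberwithin{equation}{section}

\title[Derived limits via tame filtrations]{Derived limits of wide inverse systems via tame filtrations}
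\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inverse systems $\A_{\kappa,\lambda}[H]$ are indexed by the functions from $\kappa$ to the finite subsets of $\lambda$. Basak, Casarosa, Lambie-Hanson, Marun, Veli\v ckovi\'c and Vignati conjectured that $\dlim^m\A_{\aleph_n,\lambda}[H]=0$ for every cardinal $\lambda$ and every abelian group $H$ whenever $2^{\aleph_n}<\aleph_m$. We show that this statement is independent of ZFC, relative to a supercompact cardinal. It holds for $\lambda<\aleph_\omega$, and for all $\lambda$ if $0^\sharp$ does not exist. For each $n$, however, it can fail with $m=n+2$ and $H=\Z$. Under the generalized continuum hypothesis the answer is exact: for $H\neq0$ the group $\dlim^{n+2}\A_{\aleph_n,\lambda}[H]$ vanishes if and only if $[\lambda]^{\leq\aleph_n}$ has the $\aleph_{n+1}$-Freese--Nation property. In particular, this hypothesis and Chang's conjecture for $\aleph_\omega$ together imply $\dlim^2\A_{\aleph_0,\aleph_\omega}[\Z]\neq0$.
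\end{abstract}

\maketitle

\section*{Introduction}
The purpose of this article is to find the degree from which the derived limits of certain very large inverse systems vanish. The classical bound depends on the index set. Goblot \cite{Goblot} proved that over a directed set of cofinality $\aleph_k$ all derived limits vanish above degree $k+1$, and Mitchell \cite{Mitchell} showed that this is optimal. The bound says nothing once the cofinality reaches $\aleph_\omega$. For particular systems one may hope to replace it by a bound which depends only on the size of the individual terms.

The systems we consider are the following. Let $\kappa$ and $\lambda$ be cardinals and $H$ an abelian group. Order the functions $f\colon\kappa\to[\lambda]^{<\omega}$ by pointwise inclusion, and put $X(f)=\{(i,\xi)\mid \xi\in f(i)\}$. The groups $\bigoplus_{X(f)}H$ and the projections between them form an inverse system $\A_{\kappa,\lambda}[H]$. The case $\kappa=\lambda=\aleph_0$ goes back to the work of Marde\v si\'c and Prasolov on the additivity of strong homology \cite{MP}. Bergfalk and Lambie-Hanson \cite{BLH} study the general case in connection with strong homology and with $\Ext$ groups of condensed abelian groups.

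If $2^\kappa<\aleph_m$, the derived limits of $\A_{\kappa,\lambda}[H]$ vanish in all degrees greater than $m$, however large $\lambda$ is. We recall the reason in Corollary~\ref{cor bound}. Basak, Casarosa, Lambie-Hanson, Marun, Veli\v ckovi\'c and Vignati point out a gap of one cardinal between their vanishing result \cite[Corollary~2.9]{six} and earlier work, and they conjecture that the following question has a positive answer.

\medskip
\noindent
{\bf Question} (\cite[Question~5.1]{six}){\bf.}
\emph{Suppose that $2^{\aleph_n}<\aleph_m$, where $n$ and $m$ are natural numbers. Is $\dlim^m\A_{\aleph_n,\lambda}[H]=0$ for every cardinal $\lambda$ and every abelian group $H$?}

\medskip

Our approach is to exhaust the system by smaller ones and to examine what happens at limit stages. We build the ideal $\sm\lambda$ by adding one generator at a time. The resulting filtration is called \emph{tame} if the trace of each stage on each set of size $\kappa$ has at most $\kappa$ generators. A tame filtration lowers the bound by one degree, and this gives a first answer.

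\medskip
\noindent
{\bf Theorem~\ref{thm positive}.}
\emph{Assume that $2^{\aleph_n}<\aleph_m$. If $\lambda<\aleph_\omega$, or if $0^\sharp$ does not exist, then $\dlim^m\A_{\aleph_n,\lambda}[H]=0$ for every abelian group $H$.}

\medskip

Our main result is that under the generalized continuum hypothesis (GCH) a tame filtration is also necessary. Its existence is then equivalent to an interpolation property of posets studied by Fuchino, Koppelberg and Shelah \cite{FKS}, which we recall in Appendix~\ref{app FN}.

\medskip
\noindent
{\bf Theorem~\ref{thm criterion}.}
\emph{Assume GCH. For $\kappa=\aleph_n$ and any cardinal $\lambda$, the following are equivalent:
\begin{enumerate}
\item $\dlim^{n+2}\A_{\kappa,\lambda}[H]=0$ for every abelian group $H$;
\item $\dlim^{n+2}\A_{\kappa,\lambda}[H]=0$ for some nonzero abelian group $H$;
\item $\sm\lambda$ has a tame filtration;
\item $(\sm\lambda,\subseteq)$ has the $\kappa^+$-Freese--Nation property.
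\end{enumerate}}

\medskip

Fuchino and Soukup \cite{FS} discovered that, under GCH, Chang's conjecture for $\aleph_\omega$ rules out the last property for $[\aleph_\omega]^{\leq\aleph_0}$. So the conjecture of \cite{six} can fail in its first case, $n=0$ and $m=2$, at the least cardinal $\lambda$ that Theorem~\ref{thm positive} allows.

\medskip
\noindent
{\bf Theorem~\ref{thm chang}.}
\emph{Assume GCH and $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$. Then $\dlim^2\A_{\aleph_0,\aleph_\omega}[H]\neq0$ for every nonzero abelian group $H$.}

\medskip

In Theorem~\ref{thm alln} we obtain, from a supercompact cardinal, a counterexample with $m=n+2$ for any given $n$. The question is therefore independent of ZFC relative to that hypothesis, and a negative answer requires large cardinals.

Several of our tools have a long history. The estimates of projective dimension are those of Auslander \cite{Auslander} and Osofsky \cite{Osofsky}. Building a cohomology class from a stationary set of local obstructions is the method of Shelah and Eklof for the Whitehead problem, see \cite{EM}. For higher derived limits it has been used with weak diamonds by Veli\v ckovi\'c and Vignati \cite{VV}, and with large coefficient groups in \cite{CLH} and \cite{GML}. Our use of squares and of Chang's conjecture follows \cite{FS}. The step that connects these ideas is Proposition~\ref{prop local}: under GCH, every failure of tameness produces a local obstruction in degree exactly $n+1$, even with integer coefficients.

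\section{Ideals of sets and their derived limits}
\label{sec ideals}
In this section we attach an inverse system to an ideal of sets, express its derived limits as $\Ext$ groups, and record the standard bounds. The facts from set theory that we quote later are stated in Appendix~\ref{app sets}.

\subsection{Ideals}
An \emph{ideal} on a set $X$ is a nonempty family of subsets of $X$ closed under subsets and finite unions. It may contain $X$, and it need not contain all singletons. It is \emph{$\theta$-generated} if it is generated by at most $\theta$ sets. A \emph{base} is a generating subfamily which contains $\emptyset$ and is closed under finite unions. The \emph{sum} of a family of ideals is the ideal generated by their union. The \emph{trace} of $\I$ on $Y\subseteq X$ is
\[
\I|Y=\{a\in\I\mid a\subseteq Y\}=\{a\cap Y\mid a\in\I\}.
\]
Taking traces commutes with sums.

We write $H^{(a)}$ for the group of finitely supported functions $a\to H$.

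\begin{definition}
For an ideal $\I$ and an abelian group $H$, we denote by $\LL^k(\I;H)$ the $k$-th derived limit of the system $(H^{(a)})_{a\in\I}$, whose structure maps are the restrictions.
\end{definition}

\subsection{Derived limits as $\Ext$ groups}
Let $R$ be the ring of functions $X\to\Z$ with finite range, and let $e_a\in R$ be the characteristic function of $a$. Put $M(\I)=\bigcup_{a\in\I}Re_a$. Each $Re_a$ is projective, and $\Hom_R(Re_a,H^{(X)})=H^{(a)}$.

Let $\B$ be a base of $\I$. As directed colimits are exact, the bar complex with terms $\bigoplus_{a_0\subseteq\dots\subseteq a_k}Re_{a_0}$, where the $a_i$ range over $\B$, is a projective resolution of $M(\I)$. Applying $\Hom_R(-,H^{(X)})$ we get the complex
\[
C^k(\B;H)=\prod_{a_0\subseteq\dots\subseteq a_k\text{ in }\B}H^{(a_0)},
\]
which is the usual complex computing derived limits over $\B$, see \cite[\S4]{Jensen}. Hence
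\begin{equation}\label{eq ext}
\LL^k(\I;H)\cong\Ext^k_R(M(\I),H^{(X)}),
\end{equation}
and this group can be computed from any base. An inclusion $\I'\subseteq\I$ induces a restriction map $\LL^k(\I;H)\to\LL^k(\I';H)$. For bases $\B'\subseteq\B$ it is given by restricting cochains.

\begin{lemma}\label{lem basic}
Let $\I$ be an ideal on $X$ and let $a\subseteq X$.
\begin{enumerate}
\item The restriction $\LL^k(\I;H)\to\LL^k(\I|a;H)$ is a split epimorphism.
\item $\LL^0(\Pow(a);H)=H^{(a)}$, and $\LL^k(\Pow(a);H)=0$ for $k>0$.
\item $M(\I+\Pow(a))/M(\I)\cong Re_a/M(\I|a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $M(\I|a)=e_aM(\I)=M(\I)\cap Re_a$ is a direct summand of $M(\I)$. The module $M(\Pow(a))=Re_a$ is projective. Finally $M(\I+\Pow(a))=M(\I)+Re_a$.
\end{proof}

We use Auslander's lemma \cite{Auslander}: if a module is the union of a continuous well-ordered chain of submodules starting at zero, and all successive quotients have projective dimension at most $k$, then so does the module.

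\begin{lemma}\label{lem pd}
Let $k\geq0$.
\begin{enumerate}
\item If $\I$ is $\aleph_k$-generated, then $\pd M(\I)\leq k$.
\item Let $\I$ be generated by an ideal $\I'$ and a sequence $(a_\xi)_{\xi<\tau}$. Assume that for every $\xi$ the trace of $\I'+\sum_{\eta<\xi}\Pow(a_\eta)$ on $a_\xi$ is $\aleph_k$-generated. Then $\pd\big(M(\I)/M(\I')\big)\leq k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A countably generated ideal is generated by disjoint sets $b_i$, and then $M(\I)=\bigoplus Re_{b_i}$. This is (1) for $k=0$. For a given $k$, statement (1) implies (2) by Lemma~\ref{lem basic}(3) and Auslander's lemma. Statement (2) for $k$ implies (1) for $k+1$: take $\I'=\{\emptyset\}$ and list the generators in order type at most $\omega_{k+1}$.
\end{proof}

\begin{corollary}\label{cor bound}
Assume that $2^{|a|}\leq\aleph_k$ for all $a\in\I$. Then $\LL^j(\I;H)=0$ for $j\geq k+2$, and $\LL^{k+1}(\I;H)\to\LL^{k+1}(\I';H)$ is surjective for every ideal $\I'\subseteq\I$.
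\end{corollary}

\begin{proof}
Any ideal on a member of $\I$ is $\aleph_k$-generated. By Lemma~\ref{lem pd}(2), both $M(\I)$ and $M(\I)/M(\I')$ have projective dimension at most $k+1$. Now use \eqref{eq ext}.
\end{proof}

\subsection{The systems $\A_{\kappa,\lambda}$}
\emph{From now on $n$ is a natural number and $\kappa=\aleph_n$.} Let $\I_{\kappa,\lambda}$ be the ideal of those subsets of $\kappa\times\lambda$ which meet each $\{i\}\times\lambda$ in a finite set. Its members are the sets $X(f)$ of the introduction, so that
\[
\dlim^k\A_{\kappa,\lambda}[H]=\LL^k(\I_{\kappa,\lambda};H).
\]
They have size at most $\kappa$. If $2^\kappa<\aleph_m$, Corollary~\ref{cor bound} therefore gives vanishing in degrees greater than $m$; compare \cite[Corollary~2.9]{six}.

Let $\pi\colon\kappa\times\lambda\to\lambda$ be the projection. For an ideal $\J\subseteq\sm\lambda$ we put
\[
\pi^*\J=\{a\in\I_{\kappa,\lambda}\mid\pi[a]\in\J\}.
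\]
The operation $\pi^*$ commutes with sums, and $\pi^*\sm\lambda=\I_{\kappa,\lambda}$.

\begin{lemma}\label{lem pullback}
Let $\J\subseteq\sm\lambda$ be an ideal.
\begin{enumerate}
\item If $a\in\I_{\kappa,\lambda}$ and $\J|\pi[a]$ is $\kappa$-generated, then so is $(\pi^*\J)|a$.
\item For every nonempty $x\in\sm\lambda$ there is $a\in\I_{\kappa,\lambda}$ such that $\LL^k((\pi^*\J)|a;H)\cong\LL^k(\J|x;H^{(\kappa)})$ for all $k$ and $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $y$ ranges over generators of $\J|\pi[a]$, the sets $a\cap(\kappa\times y)$ generate $(\pi^*\J)|a$. This proves (1).

For (2), let $a$ be the graph of a map $\kappa\to x$ all of whose fibers have size $\kappa$. Identify $a$ with $\kappa\times x$ over $x$. The sets $a\cap(\kappa\times y)$, for $y\in\J|x$, form a base of $(\pi^*\J)|a$, and the inverse system over this base is isomorphic to $\big((H^{(\kappa)})^{(y)}\big)_{y\in\J|x}$.
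\end{proof}

\section{Tame filtrations}
\label{sec tame}
We now introduce the condition which lowers the bound by one degree. We first prove the vanishing theorem and then construct filtrations to which it applies.

\subsection{Tame ideals and vanishing}

\begin{definition}
An ideal $\J\subseteq\sm\lambda$ is \emph{tame} if $\J|x$ is $\kappa$-generated for every $x\in\sm\lambda$. A \emph{tame filtration} of $\sm\lambda$ is a sequence $(s_\alpha)_{\alpha<\tau}$ generating $\sm\lambda$ such that all the ideals $\J_\alpha=\sum_{\beta<\alpha}\Pow(s_\beta)$ are tame. We write $\T(\kappa,\lambda)$ when a tame filtration exists.
\end{definition}

\begin{remark}\label{rem tame}
For any $A\subseteq\lambda$ the ideal $\sm A$ is tame, since its trace on $x$ is $\Pow(x\cap A)$. A sum of at most $\kappa$ tame ideals is tame. An ideal which is tame in $\sm A$ is also tame in $\sm\lambda$.
\end{remark}

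\begin{example}
If $\lambda\leq\kappa$, the single set $\lambda$ is a tame filtration. More generally, suppose that $\K$ is a cofinal Kurepa family, that is, a cofinal subset of $\sm\lambda$ such that $\{s\cap x\mid s\in\K\}$ has size at most $\kappa$ for every $x\in\sm\lambda$. Then any enumeration of $\K$ is a tame filtration.
\end{example}

Let $\theta_\kappa$ be the least number of generators of $\I_{\kappa,\kappa}$. A diagonal argument gives $\kappa<\theta_\kappa\leq2^\kappa$. For $\kappa=\aleph_0$ this is the dominating number $\mathfrak d$.

\begin{proposition}\label{prop vanishing}
If $\theta_\kappa<\aleph_m$ and $\T(\kappa,\lambda)$ holds, then $\dlim^j\A_{\kappa,\lambda}[H]=0$ for all $j\geq m$ and all $H$.
\end{proposition}

\begin{proof}
Since $\kappa<\theta_\kappa<\aleph_m$, we have $m\geq2$ and $\kappa\leq\aleph_{m-2}$. Let $(s_\alpha)$ be a tame filtration. Each $\pi^*\Pow(s_\alpha)$ is $\theta_\kappa$-generated, so we can list generators for it in order type at most $\omega_{m-1}$. The concatenation of these lists generates $\I_{\kappa,\lambda}$.

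Consider a term $a$ of the $\alpha$-th list. The terms before it generate the sum of $\pi^*\J_\alpha$ and an $\aleph_{m-2}$-generated ideal. By Lemma~\ref{lem pullback}(1), the trace of this sum on $a$ is $\aleph_{m-2}$-generated. Lemma~\ref{lem pd}(2) now gives $\pd M(\I_{\kappa,\lambda})\leq m-1$.
\end{proof}

\subsection{Constructing tame filtrations}
The constructions go by induction on $\lambda$ and rest on one gluing lemma.

\begin{lemma}\label{lem glue}
Assume $\T(\kappa,\lambda')$ for all $\lambda'<\lambda$. Let $(A_\xi)_{\xi<\tau}$ be subsets of $\lambda$ of size less than $\lambda$ with $\sum_{\xi<\tau}\sm{A_\xi}=\sm\lambda$. If $\sum_{\eta<\xi}\sm{A_\eta}$ is tame for every $\xi<\tau$, then $\T(\kappa,\lambda)$ holds.
\end{lemma}

\begin{proof}
Concatenate tame filtrations of the ideals $\sm{A_\xi}$. A proper initial segment of the result generates the sum of some $\sum_{\eta<\xi}\sm{A_\eta}$ and a tame ideal of $\sm{A_\xi}$. This sum is tame by Remark~\ref{rem tame}.
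\end{proof}

\begin{proposition}\label{prop large cofinality}
If $\cf\lambda>\kappa$ and $\T(\kappa,\lambda')$ holds for all $\lambda'<\lambda$, then $\T(\kappa,\lambda)$ holds. In particular $\T(\kappa,\lambda)$ holds for all $\lambda<\aleph_\omega$.
\end{proposition}

\begin{proof}
Take $A_\xi=\xi$ for $\xi<\lambda$. Every member of $\sm\lambda$ is contained in some $A_\xi$. If $\cf\xi>\kappa$, then $\sum_{\eta<\xi}\sm\eta=\sm\xi$. Otherwise this ideal is the sum of at most $\kappa$ of its summands. In both cases it is tame.
\end{proof}

At cardinals of small cofinality we use a square sequence to build a Jensen matrix, as is done for the Freese--Nation property in \cite{FS}.

\begin{proposition}\label{prop square}
Let $\cf\lambda\leq\kappa<\lambda$. Assume that $\square_\lambda$ holds, that $\sm\lambda$ is $\lambda^+$-generated, and that $\T(\kappa,\lambda')$ holds for all $\lambda'<\lambda$. Then $\T(\kappa,\lambda)$ holds.
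\end{proposition}

\begin{proof}
Fix generators $(y_\alpha)_{\alpha<\lambda^+}$ of $\sm\lambda$, a square sequence $(C_\beta)$, and an increasing sequence of cardinals $(\lambda_i)_{i<\cf\lambda}$ cofinal in $\lambda$, with $\lambda_0\geq\kappa$. Put $A_{0,i}=\emptyset$ and $A_{\alpha+1,i}=A_{\alpha,i}\cup y_\alpha$. For a limit ordinal $\beta<\lambda^+$ put
\[
A_{\beta,i}=\begin{cases}\bigcup_{\alpha\in C_\beta}A_{\alpha,i}&\text{if }|C_\beta|\leq\lambda_i,\\ \emptyset&\text{otherwise.}\end{cases}
\]
By induction $|A_{\alpha,i}|\leq\lambda_i$, and $A_{\alpha,i}$ increases with $i$. The ideals $\K_\alpha=\bigcup_i\sm{A_{\alpha,i}}$ are tame. They increase with $\alpha$, because $C_\beta$ is cofinal in $\beta$ and $|C_\beta|\leq\lambda_i$ for all large $i$. Their union is $\sm\lambda$.

We claim that $\sum_{\alpha<\beta}\K_\alpha$ is tame for every $\beta<\lambda^+$. This is clear if $\cf\beta\leq\kappa$. Suppose that $\cf\beta>\kappa$, and let $x$ be a nonempty member of $\sm{A_{\beta,i}}$. There is a limit point $\gamma<\beta$ of $C_\beta$ such that $x\subseteq\bigcup_{\alpha\in C_\beta\cap\gamma}A_{\alpha,i}$. Since $C_\beta\cap\gamma=C_\gamma$, this union is $A_{\gamma,i}$. Thus $\sum_{\alpha<\beta}\K_\alpha=\K_\beta$, which proves the claim.

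List the sets $A_{\alpha,i}$ in lexicographic order. By the claim and Remark~\ref{rem tame}, Lemma~\ref{lem glue} applies.
\end{proof}

\begin{theorem}\label{thm positive}
Assume that $2^{\aleph_n}<\aleph_m$. If $\lambda<\aleph_\omega$, or if $0^\sharp$ does not exist, then $\dlim^m\A_{\aleph_n,\lambda}[H]=0$ for every abelian group $H$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop vanishing} it is enough to establish $\T(\kappa,\lambda)$. For $\lambda<\aleph_\omega$ this is Proposition~\ref{prop large cofinality}. Suppose that $0^\sharp$ does not exist. A cardinal $\nu$ with $\cf\nu\leq\kappa<\nu$ is singular, so $\nu\geq\aleph_\omega>2^\kappa$. By Theorem~\ref{thm covering}, $\square_\nu$ holds and $\nu^\kappa=\nu^+$. Propositions~\ref{prop large cofinality} and~\ref{prop square} give $\T(\kappa,\lambda)$ for all $\lambda$ by induction.
\end{proof}

\begin{remark}
For $\lambda<\aleph_\omega$ we only used $\theta_\kappa<\aleph_m$. For instance, $\mathfrak d=\aleph_1$ implies $\dlim^j\A_{\aleph_0,\lambda}[H]=0$ for all $j\geq2$ and $\lambda<\aleph_\omega$, whatever the size of the continuum.
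\end{remark}

\section{Obstructions and nontrivial cocycles}
\label{sec obstructions}
In this section we show that, under GCH, an ideal on a set of size $\kappa$ which is not $\kappa$-generated has a nonzero derived limit in degree $n+1$. We reach this degree one step at a time.

\subsection{Raising the degree}

\begin{definition}
An ideal $\I$ is \emph{$(k,H)$-obstructed} at a set $a$ if the restriction $\LL^k(\Pow(a);H)\to\LL^k(\I|a;H)$ is not surjective.
\end{definition}

For $k>0$ this simply says that $\LL^k(\I|a;H)\neq0$. The weak diamond principle $\Phi(S)$ in the next statement is recalled in Appendix~\ref{app sets}.

\begin{proposition}\label{prop step}
Let $k\geq0$ and let $\mu$ be a regular uncountable cardinal. Let $(\B_\alpha)_{\alpha<\mu}$ be a continuous increasing chain, where $\B_\alpha$ is a base of an ideal $\I_\alpha$ and $|\B_\alpha|<\mu$. Put $\I=\bigcup_\alpha\I_\alpha$. Assume that:
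\begin{itemize}
\item[(a)] either $\mu=\aleph_{k+1}$, or $2^{|a|}\leq\aleph_k$ for all $a\in\I$;
\item[(b)] there is a stationary set $S\subseteq\mu$ such that, for every $\alpha\in S$, the ideal $\I_\alpha$ is $(k,H)$-obstructed at some $a_\alpha\in\I$.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item $\LL^{k+1}(\I;H^{(\mu)})\neq0$.
\item If $\Phi(S)$ holds, and if $H$ and all members of $\I$ have size at most $\mu$, then $\LL^{k+1}(\I;H)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\B=\bigcup_\alpha\B_\alpha$. Choose a club $C\subseteq\mu$ such that $a_\alpha\in\I_\beta$ whenever $\alpha\in S$ and $\alpha<\beta\in C$. Replace $\B_\alpha$ by $\B_{\min(C\setminus\alpha)}$ and $S$ by $S\cap C$. This preserves all the hypotheses, and now $a_\alpha\in\I_{\alpha+1}$ for $\alpha\in S$.

We first note that, with any coefficients, every $(k+1)$-cocycle on $\B_\alpha$ extends to a cocycle on $\B_{\alpha+1}$. Its class extends by (a), using Lemma~\ref{lem pd}(1) in the first case and Corollary~\ref{cor bound} in the second. Coboundaries extend because cochains can be extended by zero.

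Next let $\alpha\in S$. The restriction $\LL^k(\I_{\alpha+1};H)\to\LL^k(\I_\alpha|a_\alpha;H)$ factors through $\LL^k(\Pow(a_\alpha);H)$, so it is not surjective. By Lemma~\ref{lem basic}(1), neither is $\LL^k(\I_{\alpha+1};H)\to\LL^k(\I_\alpha;H)$. Choose a $k$-cocycle $z_\alpha$ on $\B_\alpha$ which does not extend to a cocycle on $\B_{\alpha+1}$. Let $\tilde z_\alpha\in C^k(\B_{\alpha+1};H)$ be its extension by zero, and put $u_\alpha=d\tilde z_\alpha$. The cocycle $u_\alpha$ vanishes on $\B_\alpha$, and
\begin{equation}\label{eq key}
\text{no $v\in C^k(\B_{\alpha+1};H)$ vanishing on $\B_\alpha$ satisfies $dv=u_\alpha$.}
\end{equation}
Indeed, $\tilde z_\alpha-v$ would be a cocycle extending $z_\alpha$. For $\alpha\notin S$ put $u_\alpha=0$.

\medskip
(1) We define cocycles $c_\alpha\in C^{k+1}(\B_\alpha;H^{(\alpha)})$, each extending the previous ones. Start with $c_0=0$ and take unions at limits. Given $c_\alpha$, extend it to a cocycle on $\B_{\alpha+1}$ with coefficients in $H^{(\alpha)}$, and add $u_\alpha$ placed in the coordinate $\alpha$. The union of the $c_\alpha$ is a cocycle $c\in C^{k+1}(\B;H^{(\mu)})$.

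Suppose that $c=df$. Each value of $f$ involves finitely many coordinates of $H^{(\mu)}$. Hence, for a club of $\alpha$, the restriction of $f$ to $\B_\alpha$ has coefficients in $H^{(\alpha)}$. Choose such an $\alpha$ in $S$. The coordinate $\alpha$ of $f$, restricted to $\B_{\alpha+1}$, vanishes on $\B_\alpha$ and has coboundary $u_\alpha$. This contradicts \eqref{eq key}.

\medskip
(2) We define cocycles $c_\eta\in C^{k+1}(\B_\alpha;H)$ for all $\alpha\leq\mu$ and $\eta\colon\alpha\to2$, where $\B_\mu=\B$. Start with zero and take unions at limits. If $\eta$ has length $\alpha<\mu$, let $c_{\eta^\frown0}$ be any cocycle on $\B_{\alpha+1}$ extending $c_\eta$, and put $c_{\eta^\frown1}=c_{\eta^\frown0}+u_\alpha$. For $f\in C^k(\B_\alpha;H)$, put $F(\eta,f)=1$ if $f$ extends to a cochain on $\B_{\alpha+1}$ with coboundary $c_{\eta^\frown0}$, and $F(\eta,f)=0$ otherwise.

The graphs of all $\eta\colon\mu\to2$ and all $f\in C^k(\B;H)$ lie in a fixed set of size $\mu$. A bijection of this set with $\mu$ codes each pair $(\eta,f)$ by a function $h\colon\mu\to2$, and for a club of $\alpha$ the restriction $h|\alpha$ codes exactly $(\eta|\alpha,f|\B_\alpha)$. So $\Phi(S)$ provides $g\colon\mu\to2$ such that, for every pair $(\eta,f)$, there is $\alpha\in S$ with $F(\eta|\alpha,f|\B_\alpha)=g(\alpha)$.

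Suppose that $c_g=df$, and choose such an $\alpha$ for the pair $(g,f)$. If $g(\alpha)=0$, then $f|\B_{\alpha+1}$ shows that $F(g|\alpha,f|\B_\alpha)=1$, a contradiction. If $g(\alpha)=1$, then $f|\B_\alpha$ has an extension $f'$ with $df'=c_{(g|\alpha)^\frown0}$. But then $v=f|\B_{\alpha+1}-f'$ contradicts \eqref{eq key}. Hence $c_g$ is not a coboundary.
\end{proof}

\subsection{Ideals with many generators}
The next lemma holds in ZFC. For the ideal of bounded subsets of $\omega_j$ it is a form of Mitchell's theorem, see \cite{Bergfalk}.

\begin{lemma}\label{lem mitchell}
Let $j\geq0$ and $H\neq0$. Let $\J$ be an $\aleph_j$-generated ideal on a set $y$. If $\J$ contains all subsets of $y$ of size less than $\aleph_j$, but not $y$ itself, then $\J$ is $(j,H^{(\omega_j)})$-obstructed at $y$.
\end{lemma}

\begin{proof}
We use induction on $j$. If $j=0$, then $\J$ is generated by a strictly increasing sequence $(b_i)_{i<\omega}$. Choose one point in each $b_{i+1}\setminus b_i$. A function which is nonzero exactly at these points has finite support on every member of $\J$, but not on $y$. It defines an element of the inverse limit which does not come from $\Pow(y)$.

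Let $j>0$, and list generators of $\J$ as $(b_\alpha)_{\alpha<\omega_j}$. We build continuous increasing chains of families $\B_\alpha\subseteq\J$ and of sets $y_\alpha\subseteq y$, all of size less than $\aleph_j$. In particular $y_\alpha\in\J$. Start with $\B_0=\{\emptyset\}$ and $y_0=\emptyset$. Let $\B_{\alpha+1}$ be the closure of $\B_\alpha\cup\{b_\alpha,y_\alpha\}$ under finite unions. Obtain $y_{\alpha+1}$ by adding to $y_\alpha$ a point of $y\setminus b$ for each $b\in\B_\alpha$. Let $\J_\alpha$ be the ideal generated by $\B_\alpha$.

Suppose that $\cf\alpha=\omega_{j-1}$. The ideal $\J_\alpha|y_\alpha$ is $\aleph_{j-1}$-generated. It contains every subset of $y_\alpha$ of size less than $\aleph_{j-1}$, since such a set lies in some $y_\beta$ with $\beta<\alpha$. It does not contain $y_\alpha$, since no member of $\B_\beta$ includes $y_{\beta+1}$. By induction, $\J_\alpha$ is $(j-1,H^{(\omega_{j-1})})$-obstructed at $y_\alpha$. These ordinals $\alpha$ form a stationary subset of $\omega_j$, so Proposition~\ref{prop step}(1) gives $\LL^j(\J;H^{(\omega_j)})\neq0$.
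\end{proof}

\begin{lemma}\label{lem middle}
Assume GCH. Let $\J$ be an ideal on a set of size at most $\kappa$, and let $H$ be a nonzero countable abelian group. If $\J$ is not $\kappa$-generated, then $\LL^{n+1}(\J;H^{(\kappa)})\neq0$.
\end{lemma}

\begin{proof}
We have $|\J|=\kappa^+$. Since $\kappa^{<\kappa}=\kappa$, at most $\kappa$ members of $\J$ have size less than $\kappa$. Write $\J$ as the union of a continuous increasing chain $(\B_\alpha)_{\alpha<\kappa^+}$ of families of size at most $\kappa$, closed under finite unions, with all these small members in $\B_0$. Let $\J_\alpha$ be generated by $\B_\alpha$.

For each $\alpha$ we can choose $y\in\J\setminus\J_\alpha$. All subsets of $y$ of size less than $\kappa$ belong to $\B_0$. Thus Lemma~\ref{lem mitchell} applies to $\J_\alpha|y$, and $\J_\alpha$ is $(n,H^{(\kappa)})$-obstructed at $y$. As $\Phi(\kappa^+)$ holds by Theorem~\ref{thm diamonds}, we conclude by Proposition~\ref{prop step}(2), with $\mu=\kappa^+$, $k=n$ and coefficient group $H^{(\kappa)}$.
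\end{proof}

The large coefficient group disappears when we pass to $\kappa\times\lambda$.

\begin{proposition}\label{prop local}
Assume GCH, and let $H$ be a nonzero countable abelian group. If an ideal $\J\subseteq\sm\lambda$ is not tame, then $\pi^*\J$ is $(n+1,H)$-obstructed at some member of $\I_{\kappa,\lambda}$.
\end{proposition}

\begin{proof}
Choose $x\in\sm\lambda$ such that $\J|x$ is not $\kappa$-generated, and combine Lemma~\ref{lem middle} with Lemma~\ref{lem pullback}(2).
\end{proof}

\section{A criterion for vanishing}
\label{sec criterion}
We are ready to prove the converse of Proposition~\ref{prop vanishing}. It remains to find a stationary set of stages at which tameness fails, and we look for it at the first cardinal without a tame filtration.

\begin{lemma}\label{lem stationary}
Assume GCH, and let $\lambda$ be the least cardinal for which $\T(\kappa,\lambda)$ fails. Then $\cf\lambda\leq\kappa<\lambda$. Moreover, $\sm\lambda$ is the union of a continuous increasing chain of ideals $(\J_\alpha)_{\alpha<\lambda^+}$, each of cardinality at most $\lambda$, such that
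\[
S=\{\alpha<\lambda^+\mid\J_\alpha\text{ is not tame}\}
\]
is stationary and consists of ordinals of cofinality greater than $\kappa$.
\end{lemma}

\begin{proof}
The first assertion follows from Proposition~\ref{prop large cofinality}. By GCH we can enumerate $\sm\lambda$ as $(x_\alpha)_{\alpha<\lambda^+}$. Fix an increasing sequence of cardinals $(\lambda_i)_{i<\cf\lambda}$ cofinal in $\lambda$, with $\lambda_0\geq\kappa$.

Put $\J_0=\{\emptyset\}$ and take unions at limits. Given $\J_\alpha$, list $\J_\alpha\cup\{x_\alpha\}$ as $(y_\xi)_{\xi<\lambda}$, with repetitions if necessary, and put
\[
\J_{\alpha+1}=\bigcup_{i<\cf\lambda}\Big[\bigcup_{\xi<\lambda_i}y_\xi\Big]^{\leq\kappa}.
\]
This ideal contains $\J_\alpha$ and $x_\alpha$. It has cardinality at most $\lambda$, because $\lambda$ is a strong limit cardinal.

If $\alpha$ is a successor, or a limit of cofinality at most $\kappa$, then $\J_\alpha$ is a sum of at most $\kappa$ ideals $\sm A$ with $|A|<\lambda$. It is then tame. So all members of $S$ have cofinality greater than $\kappa$.

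Suppose that a club $C$ is disjoint from $S$. After replacing $C$ by the set of its limit points, we may assume that each $\delta\in C$ which is not a limit point of $C$ has cofinality $\omega$. For each such $\delta$, list at most $\kappa$ sets $A$ of size less than $\lambda$ for which the ideals $\sm A$ have sum $\J_\delta$. Concatenate these lists in increasing order of $\delta$. By continuity, the sum corresponding to a proper initial segment is obtained from $\J_\gamma$, for some $\gamma\in C\cup\{0\}$, by adding at most $\kappa$ ideals of the form $\sm A$. It is therefore tame. Lemma~\ref{lem glue} gives $\T(\kappa,\lambda)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm criterion}
Assume GCH. For $\kappa=\aleph_n$ and any cardinal $\lambda$, the following are equivalent:
\begin{enumerate}
\item $\dlim^{n+2}\A_{\kappa,\lambda}[H]=0$ for every abelian group $H$;
\item $\dlim^{n+2}\A_{\kappa,\lambda}[H]=0$ for some nonzero abelian group $H$;
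\item $\sm\lambda$ has a tame filtration;
\item $(\sm\lambda,\subseteq)$ has the $\kappa^+$-Freese--Nation property.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (3) and (4) is Proposition~\ref{prop FN}. Proposition~\ref{prop vanishing} shows that (3) implies (1), which clearly implies (2). We assume that (3) fails and prove that $\LL^{n+2}(\I_{\kappa,\lambda};H)\neq0$ for every $H\neq0$.

We make two reductions. If $\lambda'\leq\lambda$, then $\I_{\kappa,\lambda'}$ is the trace of $\I_{\kappa,\lambda}$ on $\kappa\times\lambda'$. By Lemma~\ref{lem basic}(1), we may thus assume that $\lambda$ is the least cardinal for which $\T(\kappa,\lambda)$ fails. Next, $\LL^{n+3}(\I_{\kappa,\lambda};-)$ vanishes by Corollary~\ref{cor bound}, so the functor $\LL^{n+2}(\I_{\kappa,\lambda};-)$ preserves epimorphisms. Every nonzero abelian group has a nonzero homomorphism to $\mathbb Q/\Z$, hence a nonzero countable quotient. We may thus assume that $H$ is countable.

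Take $(\J_\alpha)$ and $S$ from Lemma~\ref{lem stationary}, and put $\B_\alpha=\I_\alpha=\pi^*\J_\alpha$. This is a continuous increasing chain with union $\I_{\kappa,\lambda}$, and $|\B_\alpha|\leq\lambda\cdot2^\kappa=\lambda$. We check the hypotheses of Proposition~\ref{prop step}(2) for $\mu=\lambda^+$ and $k=n+1$. Condition (a) holds because $2^{|a|}\leq\aleph_{n+1}$ for all $a\in\I_{\kappa,\lambda}$. Condition (b) is Proposition~\ref{prop local}. Finally, no member of $S$ has cofinality $\cf\lambda$, so $\Phi(S)$ holds by Theorem~\ref{thm diamonds}. We conclude that $\LL^{n+2}(\I_{\kappa,\lambda};H)\neq0$.
\end{proof}

\section{Example: Chang's conjecture for $\aleph_\omega$}
\label{sec chang}
In this section we give the first counterexample. A tame filtration cannot exist if too many of its terms are forced into one small set. For the Freese--Nation property this observation is due to Fuchino and Soukup \cite{FS}.

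\begin{lemma}\label{lem crowded}
Let $\cf\lambda\leq\kappa<\lambda$. Assume that for every sequence $(x_\alpha)_{\alpha<\lambda^+}$ in $\sm\lambda$ there is $I\subseteq\lambda^+$ of size $\kappa^+$ with $|\bigcup_{\alpha\in I}x_\alpha|\leq\kappa$. Then $\T(\kappa,\lambda)$ fails.
\end{lemma}

\begin{proof}
The ideal $\sm\lambda$ is not $\lambda$-generated. Indeed, write a family of at most $\lambda$ of its members as an increasing union of $\cf\lambda$ subfamilies of size less than $\lambda$, and choose a point outside the union of each subfamily. The set of chosen points has size at most $\kappa$, and finitely many members of the family cannot cover it.

Suppose that $(s_\alpha)_{\alpha<\tau}$ is a tame filtration. Deleting redundant terms, we may assume that $s_\alpha\notin\J_\alpha$ for all $\alpha$. By the first paragraph $\tau\geq\lambda^+$. So there are $I\subseteq\lambda^+$ of order type $\kappa^+$ and $x\in\sm\lambda$ with $s_\alpha\subseteq x$ for all $\alpha\in I$. Put $\delta=\sup I<\lambda^+$. Any $\kappa$ members of $\J_\delta|x$ belong to $\J_\alpha$ for some $\alpha\in I$, and so the ideal they generate misses $s_\alpha\in\J_\delta|x$. Hence $\J_\delta$ is not tame, a contradiction.
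\end{proof}

\begin{theorem}\label{thm chang}
Assume GCH and $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$. Then $\dlim^2\A_{\aleph_0,\aleph_\omega}[H]\neq0$ for every nonzero abelian group $H$.
\end{theorem}

\begin{proof}
Let $(x_\alpha)_{\alpha<\aleph_{\omega+1}}$ be countable subsets of $\aleph_\omega$. Choose functions $f_i\colon\aleph_{\omega+1}\to\aleph_\omega$, for $i<\omega$, with $x_\alpha\subseteq\{f_i(\alpha)\mid i<\omega\}$. Chang's conjecture gives a set $I$ of size $\aleph_1$ which is closed under all the $f_i$ and meets $\aleph_\omega$ in a countable set. This countable set contains $x_\alpha$ for every $\alpha\in I$. Apply Lemma~\ref{lem crowded} and Theorem~\ref{thm criterion}.
\end{proof}

Levinski, Magidor and Shelah \cite{LMS} proved that these hypotheses are consistent relative to large cardinals. They imply $2^{\aleph_0}<\aleph_2$, so in their model the question has a negative answer.

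\section{Further examples}
We finish by producing counterexamples for every $n$, and by treating a second family of ideals.

\subsection{Counterexamples for all $n$}
The next lemma adapts to cofinality $\kappa$ an argument used by Hayut \cite{Hayut} and by Eskew and Hayut \cite{EH} to obtain instances of Chang's conjecture.

\begin{lemma}\label{lem supercompact}
Assume GCH, let $\theta$ be supercompact, and put $\lambda=\theta^{+\kappa}$ and $\mu=\lambda^+$. There is a cardinal $\nu$ of cofinality $\kappa$, with $\kappa<\nu<\theta$, such that for every $F\colon\mu\times\nu\to\lambda$ there is $I\subseteq\mu$ of size $\nu^+$ with $|F[I\times\nu]|\leq\nu$.
\end{lemma}

\begin{proof}
Otherwise choose a counterexample $F_\nu$ for every such $\nu$. Let $j\colon V\to N$ be an elementary embedding with critical point $\theta$, such that $j(\theta)>\mu$ and $N$ is closed under $\mu$-sequences. In $N$ the cardinal $\lambda$ lies between $\kappa$ and $j(\theta)$, has cofinality $\kappa$, and has successor $\mu$. The image under $j$ of the sequence $(F_\nu)$ therefore has a term $G\colon j(\mu)\times\lambda\to j(\lambda)$ with index $\lambda$. As $j[\mu]\in N$, the set $G[j[\mu]\times\lambda]$ has size $\mu$.

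Put $\lambda_i=\theta^{+i}$ for $i<\kappa$, so that $j(\lambda)=\sup_i j(\lambda_i)$. Since $\mu=\lambda^+$, there are $\beta<\lambda$, $i<\kappa$ and $Y\subseteq\mu$ of size $\mu$ such that the values $G(j(\alpha),\beta)$, for $\alpha\in Y$, are distinct and smaller than $j(\lambda_i)$.

By elementarity, for any $\alpha<\alpha'$ in $Y$ there is a pair $(\nu,\gamma)\in\theta\times\theta$ such that $F_\nu(\alpha,\gamma)$ and $F_\nu(\alpha',\gamma)$ are distinct and smaller than $\lambda_i$. Color $\{\alpha,\alpha'\}$ by such a pair. The Erd\H os--Rado theorem $(2^{\lambda_i})^+\to(\lambda_i^+)^2_{\lambda_i}$ gives a homogeneous set of size $\lambda_i^+$. If its color is $(\nu,\gamma)$, then $F_\nu(-,\gamma)$ maps it injectively into $\lambda_i$, which is impossible.
\end{proof}

\begin{theorem}\label{thm alln}
Assume GCH and that there is a supercompact cardinal. For every $n$ there are a forcing extension satisfying GCH and a cardinal $\lambda$ such that, in this extension, $\dlim^{n+2}\A_{\aleph_n,\lambda}[H]\neq0$ for every nonzero abelian group $H$.
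\end{theorem}

\begin{proof}
Take $\lambda$, $\mu$ and $\nu$ from Lemma~\ref{lem supercompact}, and force with $\mathrm{Col}(\kappa,\nu)$. This poset adds no sequences of ordinals of length less than $\kappa$, and it has size $\nu^{<\kappa}=\nu$. In the extension, therefore, $\kappa$ is still $\aleph_n$, the ordinal $\nu$ has size $\kappa$, all cardinals above $\nu$ are preserved, and GCH holds. In particular $(\nu^+)^V=\kappa^+$, $\mu=\lambda^+$ and $\cf\lambda=\kappa$.

Let $(x_\alpha)_{\alpha<\mu}$ be a sequence in $\sm\lambda$ in the extension. Since the poset has size $\nu$, there is $F\colon\mu\times\nu\to\lambda$ in the ground model with $x_\alpha\subseteq F[\{\alpha\}\times\nu]$ for all $\alpha$. Let $I$ be given by Lemma~\ref{lem supercompact}. In the extension $|I|=\kappa^+$ and $|\bigcup_{\alpha\in I}x_\alpha|\leq\kappa$. We conclude by Lemma~\ref{lem crowded} and Theorem~\ref{thm criterion}.
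\end{proof}

\begin{corollary}
If the existence of a supercompact cardinal is consistent with ZFC, then the statement conjectured in \cite[Question~5.1]{six} is independent of ZFC. So is each of its instances with $m=n+2$.
\end{corollary}

\begin{proof}
All instances hold in the constructible universe, by Theorem~\ref{thm positive}. If a supercompact cardinal is consistent, it is consistent with GCH \cite{Menas}. In the model of Theorem~\ref{thm alln} we have $2^{\aleph_n}<\aleph_{n+2}$, and the instance $m=n+2$ fails.
\end{proof}

\begin{remark}
We do not know whether an instance with $m>n+2$ can fail. By Corollary~\ref{cor bound} and Theorem~\ref{thm positive}, this would require $2^{\aleph_n}=\aleph_{m-1}$ and the existence of $0^\sharp$.
\end{remark}

\subsection{The ideal of small sets}
The criterion also describes the derived limits of $\sm\lambda$ itself.

\begin{proposition}
Assume GCH and let $H\neq0$. Then $\LL^{n+2}(\sm\lambda;H)=0$ if and only if $\T(\kappa,\lambda)$ holds.
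\end{proposition}

\begin{proof}
A tame filtration gives $\pd M(\sm\lambda)\leq n+1$ by Lemma~\ref{lem pd}(2). If there is none, then $\lambda>\kappa$, and we may replace $\sm\lambda$ by the isomorphic ideal $\sm{\kappa\times\lambda}$. Repeat the proof of Theorem~\ref{thm criterion} with $\I_\alpha=\{a\in\sm{\kappa\times\lambda}\mid\pi[a]\in\J_\alpha\}$. The cardinality estimates are unchanged, and this ideal has the same trace as $\pi^*\J_\alpha$ on every member of $\I_{\kappa,\lambda}$.
\end{proof}

\appendix
\section{The Freese--Nation property}
\label{app FN}
A poset $P$ has the \emph{$\kappa^+$-Freese--Nation property} \cite{FKS} if there is a map $F\colon P\to\sm P$ such that, whenever $x\leq y$, some $z\in F(x)\cap F(y)$ satisfies $x\leq z\leq y$. For $\kappa=\aleph_0$ it is called the weak Freese--Nation property. Descriptions of it by chains of substructures go back to \cite{FKS}. We prove the version that we use.

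\begin{proposition}\label{prop FN}
If $2^\kappa=\kappa^+$, then $\T(\kappa,\lambda)$ holds if and only if $(\sm\lambda,\subseteq)$ has the $\kappa^+$-Freese--Nation property.
\end{proposition}

\begin{proof}
Let $F$ witness the Freese--Nation property. Call an ideal \emph{closed} if it includes $F(x)$ whenever it contains $x$. Any sum $\J$ of closed ideals is tame. Indeed, if $x\subseteq y$ and $x$ belongs to one of the summands, then $x\subseteq z\subseteq y$ for some $z\in F(y)$ in the same summand, so $\J|y$ is generated by a subset of $F(y)$. Since $2^\kappa=\kappa^+$, each member of $\sm\lambda$ lies in a closed ideal of cardinality at most $\kappa^+$. List each of these ideals in order type at most $\kappa^+$ and concatenate the lists. An initial segment generates a sum of closed ideals together with at most $\kappa$ further sets. So we have a tame filtration.

Conversely, let $(s_\alpha)_{\alpha<\tau}$ be a tame filtration. For a finite set $u\subseteq\tau$ put $s_u=\bigcup_{\gamma\in u}s_\gamma$. Choose $D_\alpha\subseteq\alpha$ of size at most $\kappa$ such that every member of $\J_\alpha|s_\alpha$ lies in $s_u$ for some finite $u\subseteq D_\alpha$. Define recursively $E_\alpha=\{\alpha\}\cup\bigcup_{\gamma\in D_\alpha}E_\gamma$, a set of size at most $\kappa$.

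We claim that $s_\alpha\cap s_\beta\subseteq s_u$ for some finite $u\subseteq E_\alpha\cap E_\beta$, and argue by induction on $\max(\alpha,\beta)$. The case $\alpha=\beta$ is clear. If $\beta<\alpha$, cover $s_\alpha\cap s_\beta$ by finitely many $s_\gamma$ with $\gamma\in D_\alpha$, and apply the induction hypothesis to the pairs $(\gamma,\beta)$.

For each $x\in\sm\lambda$ choose finitely many $s_\alpha$ which cover $x$, and let $E(x)$ be the union of the corresponding sets $E_\alpha$. Well-order each $\Pow(s_u)$ in type at most $\kappa^+$. Let $F(x)$ consist of those $z$ which, for some finite $u\subseteq E(x)$, come no later than $x\cap s_u$ in $\Pow(s_u)$. Then $|F(x)|\leq\kappa$. If $x\subseteq y$, the claim gives a finite $u\subseteq E(x)\cap E(y)$ with $x\subseteq s_u$. The earlier of $x$ and $y\cap s_u$ in $\Pow(s_u)$ belongs to $F(x)\cap F(y)$ and lies between $x$ and $y$.
\end{proof}

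\section{Some set theory for algebraists}
\label{app sets}
We state here the principles and theorems quoted in the text. For stationary sets, forcing, supercompact cardinals and the Erd\H os--Rado theorem we refer to \cite{Jech}. We write $\sm X$ for the set of subsets of $X$ of size at most $\kappa$.

Let $S$ be a stationary subset of a regular uncountable cardinal $\mu$. The \emph{weak diamond} $\Phi(S)$ says that for every $F\colon2^{<\mu}\to2$ there is $g\colon\mu\to2$ such that, for all $h\colon\mu\to2$, the set $\{\alpha\in S\mid F(h|\alpha)=g(\alpha)\}$ is stationary. It follows from Jensen's $\diamondsuit(S)$. It is preserved when $S$ is enlarged or intersected with a club.

\begin{theorem}\label{thm diamonds}
\begin{enumerate}
\item {\rm(Devlin--Shelah \cite{DS})} If $2^{\aleph_0}<2^{\aleph_1}$, then $\Phi(\omega_1)$ holds.
\item {\rm(Shelah \cite{Shelah})} If $\nu$ is uncountable and $2^\nu=\nu^+$, then $\diamondsuit(S)$ holds for every stationary $S\subseteq\{\alpha<\nu^+\mid\cf\alpha\neq\cf\nu\}$.
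\end{enumerate}
In particular GCH implies $\Phi(\omega_{n+1})$ for every $n$.
\end{theorem}

For a singular cardinal $\nu$, the principle $\square_\nu$ asserts that there is a sequence $(C_\beta)$, indexed by the limit ordinals below $\nu^+$, such that $C_\beta$ is a club in $\beta$ of order type less than $\nu$, and $C_\gamma=C_\beta\cap\gamma$ for every limit point $\gamma<\beta$ of $C_\beta$. The following are standard consequences of Jensen's covering theorem and of his proof of $\square_\nu$ in the constructible universe, see \cite{Jech}.

\begin{theorem}\label{thm covering}
If $0^\sharp$ does not exist, then $\square_\nu$ holds for every singular cardinal $\nu$, and the singular cardinal hypothesis holds. In particular $\nu^\kappa=\nu^+$ whenever $\cf\nu\leq\kappa$ and $2^\kappa<\nu$.
\end{theorem}

Finally, \emph{Chang's conjecture for $\aleph_\omega$}, written $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$, says that every structure on $\aleph_{\omega+1}$ in a countable language has an elementary substructure of size $\aleph_1$ whose intersection with $\aleph_\omega$ is countable.

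\begin{thebibliography}{99}

\bibitem{Auslander} M. Auslander, \emph{On the dimension of modules and algebras. III. Global dimension}, Nagoya Math. J. \textbf{9} (1955), 67--77.

\bibitem{six} D. Basak, M. Casarosa, C. Lambie-Hanson, P. Marun, B. Veli\v ckovi\'c, and A. Vignati, \emph{Higher derived limits, Kurepa families and Chang's Conjecture}, arXiv:2611.18011.

\bibitem{Bergfalk} J. Bergfalk, \emph{The first omega alephs: from simplices to trees of trees to higher walks}, Adv. Math. \textbf{393} (2021), arXiv:2008.03386.

\bibitem{BLH} J. Bergfalk and C. Lambie-Hanson, \emph{Infinitary combinatorics in condensed math and strong homology}, preprint, 2024.

\bibitem{CLH} M. Casarosa and C. Lambie-Hanson, \emph{Simultaneously nonvanishing higher derived limits}, preprint, 2024.

\bibitem{DS} K. J. Devlin and S. Shelah, \emph{A weak version of $\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$}, Israel J. Math. \textbf{29} (1978), 239--247.

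\bibitem{EM} P. C. Eklof and A. H. Mekler, \emph{Almost free modules: set-theoretic methods}, revised ed., North-Holland, 2002.

\bibitem{EH} M. Eskew and Y. Hayut, \emph{On the consistency of local and global versions of Chang's Conjecture}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2879--2905.

\bibitem{FKS} S. Fuchino, S. Koppelberg, and S. Shelah, \emph{Partial orderings with the weak Freese--Nation property}, Ann. Pure Appl. Logic \textbf{80} (1996), 35--54.

\bibitem{FS} S. Fuchino and L. Soukup, \emph{More set-theory around the weak Freese--Nation property}, Fund. Math. \textbf{154} (1997), 159--176.

\bibitem{GML} \emph{Generalized Mittag-Leffler conditions and vanishing of higher derived limits}, arXiv:2612.24255.

\bibitem{Goblot} R. Goblot, \emph{Sur les d\'eriv\'es de certaines limites projectives. Applications aux modules}, Bull. Sci. Math. (2) \textbf{94} (1970), 251--255.

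\bibitem{Hayut} Y. Hayut, \emph{Magidor--Malitz reflection}, Arch. Math. Logic \textbf{56} (2017), 253--272.

\bibitem{Jech} T. Jech, \emph{Set theory}, third millennium ed., Springer, 2003.

\bibitem{Jensen} C. U. Jensen, \emph{Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en th\'eorie des modules}, Lecture Notes in Math., vol. 254, Springer, 1972.

\bibitem{LMS} J.-P. Levinski, M. Magidor, and S. Shelah, \emph{Chang's conjecture for $\aleph_\omega$}, Israel J. Math. \textbf{69} (1990), 161--172.

\bibitem{MP} S. Marde\v si\'c and A. V. Prasolov, \emph{Strong homology is not additive}, Trans. Amer. Math. Soc. \textbf{307} (1988), 725--744.

\bibitem{Menas} T. K. Menas, \emph{Consistency results concerning supercompactness}, Trans. Amer. Math. Soc. \textbf{223} (1976), 61--91.

\bibitem{Mitchell} B. Mitchell, \emph{Rings with several objects}, Advances in Math. \textbf{8} (1972), 1--161.

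\bibitem{Osofsky} B. L. Osofsky, \emph{Homological dimension and cardinality}, Trans. Amer. Math. Soc. \textbf{151} (1970), 641--649.

\bibitem{Shelah} S. Shelah, \emph{Diamonds}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2151--2161.

\bibitem{VV} B. Veli\v ckovi\'c and A. Vignati, \emph{Non-vanishing higher derived limits}, arXiv:2107.03787.

\end{thebibliography}

\end{document}
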